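# Invariant subspaces of nilpotent operators of index six, via three flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, over any field, of the Ringel–Schmidmeier classification of invariant subspaces of operators with $T^6=0$. The only classification used is the classical one for the quiver $\widetilde E_6$. Tubular algebras, weighted projective lines and covering theory are not needed.

## 1. Introduction

Let $k$ be a field. Let $\mathcal S$ be the category of pairs $U\subseteq V$ of finite-dimensional $k[T]/(T^6)$-modules. Let $\widetilde{\mathcal S}$ be its $\mathbb Z$-graded version, with $\deg T=1$ and shift $(sV)_d=V_{d+1}$. The functor $\pi:\widetilde{\mathcal S}\to\mathcal S$ forgets the grading.

Let $\mathcal N_r$ be the category of finite-dimensional nilpotent $\mathbb Z/r$-graded $k[t]$-modules, with $\deg t=1$. This is the standard tube of rank $r$. To each closed point $x$ of $\mathbb P^1_k$ attach a tube $\mathcal T(x)$:

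- For $x=\infty,0,1$, take $\mathcal N_6,\mathcal N_3,\mathcal N_2$.
- Otherwise, take the finite-dimensional $k[t]$-modules supported at $x$, a tube of rank one.

Let $\mathcal N_6'$ be $\mathcal N_6$ modulo the maps factoring through sums of the simple modules of degrees $0,1,3,5$. Its quiver is a stable tube of rank six with two extra vertices, the two remaining simples.

**Theorem A** (Ringel–Schmidmeier). *Each indecomposable $X\in\widetilde{\mathcal S}$ has a slope $\mu X\in\mathbb Q$, with $\mu(sX)=\mu X+1$, such that the following hold.*

*(a) The direct sums of indecomposables of slope $q\notin\mathbb Z$ form a category equivalent to $\coprod_x\mathcal T(x)$. For $q\in\mathbb Z$ the same holds with $\mathcal N_6'$ in place of $\mathcal N_6$, and the two extra vertices are projective-injective. These tubes are the Auslander–Reiten components.*

*(b) If $\mu X>\mu Y$, then $\operatorname{Hom}(X,Y)=0$.*

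*(c) If $\mu X<q<\mu Y$, every map $X\to Y$ factors through any given tube of slope $q$.*

*(d) The functor $\pi$ gives a bijection from the indecomposables of slope in $[0,1)$ to the indecomposables of $\mathcal S$. The Auslander–Reiten quiver of $\mathcal S$ is the union of the tubes of these slopes.*

This is the main theorem of [RS], stated there in (1.5.2) and (2.2). Their index $(m,\gamma)$ corresponds to $q=m+\gamma/(1+\gamma)$.

**Known proofs.** Ringel and Schmidmeier start from Ringel's classification of modules over tubular algebras [R]. They insert and delete rays, locate a fundamental domain, and apply covering theory.

Kussin, Lenzing and Meltzer [KLM] realize $\widetilde{\mathcal S}$ as a quotient of the category of vector bundles on the weighted projective line of type $(2,3,6)$. The graded statements then follow from the classification of those bundles [LM]. Chen, Dong and Ruan [CDR] give an explicit construction of such a quotient functor. Schlegel's solution of Birkhoff's problem [S] takes Theorem A as an input.

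Every proof I know thus translates the problem into another tubular classification and quotes that classification.

**What is new.** The theorem is not new, but the proof is. We view a graded pair as a vector space with three filtrations. Two consecutive levels of these filtrations form a representation of $\widetilde E_6$. The key observation, Lemma 2, is that its preprojective, regular and preinjective parts split the whole filtered space.

This gives the slope, the bound needed for (d), and the tubes of integer slope. One mutation then runs the Euclidean algorithm on slopes. No tubular classification is quoted, and no Auslander–Reiten quiver is knitted.

Sections 3–7 prove Theorem A. Section 8, which is not needed for it, derives the consequences (0.1.1)–(0.1.7) of [RS].

**Borrowed ideas.** Lemma 1 is a known cokernel construction for matrix factorizations (see [CDR]). Describing lattices by a periodic poset goes back to Zavadskij and Kirichenko. Lemma 5 is a case of Auslander–Reiten duality. Lemma 7 is the mutation of Atiyah, Ringel and Lenzing–Meltzer. The truncation in the proof of (d) follows Dowbor, Lenzing and Skowroński, as used in [RS]. All these steps are proved below. A link with a nine-element poset, like the one in Section 8, was announced in [RS, (0.6)].

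## 2. The input: three flags

Let $H$ be the quiver of type $\widetilde E_6$ whose modules are diagrams $M^i_1\to M^i_2\to M$, for $i\in\mathbb Z/3$. A *flag module* is one in which all maps are injective. Every indecomposable with nonzero centre $M$ is a flag module. The *defect* is
$$\partial M=\sum_i(\dim M^i_1+\dim M^i_2)-3\dim M .$$
Let $\delta$ be the dimension vector with entries $1,2,3$ along each arm. Let $R_i$ be the flag module that is $k$ at the centre and at $M^i_1,M^i_2,M^{i+1}_2$, and zero elsewhere.

We use the following classical facts ([DR], [R, §3.6]).

- **(H1)** An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. If $M$ lies in a later class than $N$, then $\operatorname{Hom}(M,N)=0=\operatorname{Ext}^1(N,M)$.
- **(H2)** The regular modules form an exact abelian subcategory. It is equivalent to $\coprod_x\mathcal T(x)$ with $\mathcal N_3$ in place of $\mathcal N_6$. The simple objects of the tube at $\infty$ are the $R_i$, and $\tau R_i=R_{i-1}$. The dimension vectors of the simple objects at $x$ sum to $(\deg x)\delta$. For $x=0,1,\infty$ they do not depend on $k$.
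- **(H3)** A map from a preprojective to a preinjective module factors through any given tube.
- **(H4)** The dimension vectors of indecomposable preinjectives lie in finitely many cosets of $\mathbb Z\delta$. A map from a module without preinjective summands to a preinjective module factors through a sum of arbitrarily large indecomposable preinjectives. (Apply right almost split maps repeatedly.)

For a flag module $M$ one sees directly that
$$\operatorname{Hom}(R_i,M)=M^i_1\cap M^{i+1}_2,\qquad \operatorname{Hom}(M,R_{i-1})=\big(M/(M^i_1+M^{i+1}_2)\big)^*. \tag{1}$$

We also use that the stable category of a Frobenius category is triangulated [H].

## 3. Three filtrations

Let $\mathcal C$ be the category of finite-dimensional spaces $X$ with three increasing filtrations $(X^i_d)_{d\in\mathbb Z}$, $i\in\mathbb Z/3$, such that
$$X^i_d\subseteq X^{i+1}_{d+2},\qquad X^i_d=0\ \ (d\ll0),\qquad X^i_d=X\ \ (d\gg0).$$
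A sequence is *exact* if it is exact on every $X^i_d$. We call $d$ the *level*. A level is *full* if its three subspaces equal $X$. Put
$$n=\dim X,\qquad n_d=\sum_i\dim X^i_d .$$

In $G=\mathbb Z/3\times\mathbb Z$ put $y=(1,2)$, $z=(0,1)$ and $\omega=2y-z=(2,3)$. Write $g\le h$ if $h-g\in\mathbb Ny+\mathbb Nz$. An object of $\mathcal C$ is then an increasing family of subspaces $X_g$, $g\in G$.

Each element of $G$ is uniquely $iy+jz$ with $0\le i\le2$, and it is $\ge0$ exactly when $j\ge0$. Hence
$$h\not\ge g\iff h\le g+\omega. \tag{2}$$

Let $P_g$ be the space $k$ with $(P_g)_h=k$ exactly for $h\ge g$. The category $\mathcal C$ has a shift $(sX)^i_d=X^i_{d+1}$ and a duality $(DX)_g=(X_{\omega-g})^\perp\subseteq X^*$.

Define $\Phi:\mathcal C\to\widetilde{\mathcal S}$ by
$$U_d=X^1_{d+2}/X^0_d\ \subseteq\ V_d=X^2_{d+4}/X^0_d,$$
with $T$ induced by the inclusions. This functor is exact and commutes with $s$.

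**Lemma 1.** *The functor $\Phi$ identifies $\widetilde{\mathcal S}$ with $\mathcal C$ modulo the maps factoring through sums of the objects $P_{(0,d)}$.*

*Proof.* Put $L_i=\bigoplus_dX^i_{d+2i}$ for $i=0,1,2$. This identifies $\mathcal C$ with the category of chains
$$T^6L_2\subseteq L_0\subseteq L_1\subseteq L_2$$
of finitely generated graded free $k[T]$-modules, and $\Phi X=(L_1/L_0\subseteq L_2/L_0)$.

The functor is dense, since $V$ is a quotient of a free module. It is full, since maps lift to free modules. It kills a map exactly when that map sends $L_2$ into $L_0'$. Such a map factors through the chain $L_2=L_2=L_2$, which is a sum of objects $P_{(0,d)}$, and these objects are killed by $\Phi$. ∎

The objects $P_{(1,d)}$ and $P_{(2,d)}$ give the projective-injective pairs: $V$ is free of rank one over $k[T]/(T^6)$, and $U=V$ or $U=0$.

## 4. The slope

Let $\rho X$ be the flag module formed by levels $1$ and $2$ of $X$. The functor $\rho$ is faithful. The duality $D$ exchanges these two levels and negates the defect. Note that
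$$X^i_0\subseteq X^i_1\cap X^{i+1}_2,\qquad X^i_1+X^{i+1}_2\subseteq X^{i+1}_3. \tag{3}$$

**Lemma 2.** *Every object of $\mathcal C$ is a direct sum of objects $X$ for which $\rho X$ is preprojective, regular or preinjective. Moreover:*

1. *If $\rho X$ is preinjective, then $X^i_1+X^{i+1}_2=X$, and the levels $\ge3$ are full.*
2. *If $\rho X$ is preprojective, then $X^i_1\cap X^{i+1}_2=0$, and the levels $\le0$ vanish.*
3. *If $\rho X$ is regular, the levels $\le-1$ vanish and the levels $\ge4$ are full.*

*Proof.* For any $X$, write $\rho X=I\oplus N$, where $I$ is preinjective and $N$ has no preinjective summand. We choose $N$ so that the other levels split too.

*Levels $\ge3$.* Since $\operatorname{Hom}(I,R_{i-1})=0$, formulas (1) and (3) show that all these subspaces contain $I$.

*Levels $\le-1$.* A nonzero vector of $X^i_{-1}$ lies in $X^i_1\cap X^{i+1}_1$. With the induced flags, its span has defect at least $4-3>0$. It is therefore preinjective and lies in $I$.

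*Level $0$.* Write $X^i_0=(X^i_0\cap I)\oplus A_i$. By (1) and (3) we get a map
$$(\alpha,\beta):\bigoplus_iA_i\otimes R_i\longrightarrow I\oplus N .$$
The map $\beta$ lands in the regular part of $N$ and is injective on each $A_i$. The $R_i$ are distinct simple regular modules, so $\beta$ is injective and its cokernel has no preinjective summand.

Thus $\operatorname{Ext}^1(\operatorname{coker}\beta,I)=0$, and $\alpha=\gamma\beta$ for some $\gamma:N\to I$. Replace $N$ by the graph of $\gamma$. Then every $A_i$ lies in $N$.

Now $X=I\oplus N$ in $\mathcal C$. By duality, the preprojective part splits off too. Statements 1–3 follow from (1), (3), the argument for levels $\le-1$, and duality. ∎

Let $X$ be indecomposable. For $m\in\mathbb Z$ put
$$\partial_m=\partial\rho(s^{-m}X)=n_{1-m}+n_{2-m}-3n .$$
This sequence decreases weakly from $3n$ to $-3n$.

It cannot vanish twice. Indeed, if $\partial_0=\partial_1$, then $n_0=n_2$. The inclusions $X^i_0\subseteq X^{i+1}_2$ then force all six subspaces of $\rho X$ to coincide. So $\rho X$ is a sum of indecomposables of defect $\pm3$, and $\partial_0\neq0$ by Lemma 2.

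**Definition.** The *slope* $\mu X$ is the unique zero of the piecewise linear interpolation of $m\mapsto\partial_m$.

Clearly $\mu(sX)=\mu X+1$ and $\mu(DX)=-\mu X$. The module $\rho X$ is preprojective, regular or preinjective according as $\mu X$ is negative, zero or positive. Since $\rho P_{(i,0)}=R_i$, we have $\mu P_{(i,d)}=-d$.

Write $\mathcal C_q$, $\mathcal C_{(0,1)}$ and so on for the direct sums of indecomposables with the indicated slopes. By (H1),
$$\operatorname{Hom}(X,Y)=0\quad\text{if }\mu X>\mu Y\text{ and }[\mu Y,\mu X]\text{ contains an integer.} \tag{4}$$

**Lemma 3.** *If $\mu X\le0<\mu Y$ and $0<\eta<1$, every map $f:X\to Y$ factors through $\mathcal C_{(0,\eta)}$.*

*Proof.* By (H4), $\rho f$ factors as $\rho X\xrightarrow{\alpha}W\to\rho Y$, where $W$ is a sum of large indecomposable preinjectives. On these summands the defect is bounded, while $n_2-n_1$ is as large as we like. So we may assume that each satisfies $0<\partial<\eta(n_2-n_1)$.

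Put $W_g=\alpha(X_g)$ in levels $\le0$, and $W_g=W$ in levels $\ge3$. By Lemma 2(1), this gives a factorization in $\mathcal C$. Every nonzero summand of $W$ in $\mathcal C$ satisfies
$$0<\partial_0<\eta(n_2-n_0)=\eta(\partial_0-\partial_1),$$
so $W\in\mathcal C_{(0,\eta)}$. ∎

## 5. Slope zero

By Lemma 2(3), an object of $\mathcal C_0$ is a regular module together with arbitrary subspaces in levels $0$ and $3$ satisfying (3). By (1), these subspaces only involve the tube at $\infty$.

Hence $\mathcal C_0$ is the coproduct of the tubes $\mathcal T(x)$, $x\ne\infty$, and the category $\mathcal U$ of triples
$$(M,A,B),\qquad M\in\mathcal N_3,\quad A\subseteq\operatorname{soc}M,\quad \operatorname{rad}M\subseteq B\subseteq M .$$
Here the subobject $A$ records level $0$, and $B$ records level $3$.

**Lemma 4.** *The category $\mathcal U$ is $\mathcal N_6$ modulo the simples of odd degree. The simples of even degree correspond to the $P_{(i,0)}$. Modulo these three objects, $\mathcal U$ is equivalent to $\mathcal N_6$.*

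*Proof.* Send $N=N_{\rm ev}\oplus N_{\rm odd}\in\mathcal N_6$ to the triple
$$(N_{\rm ev},\ N_{\rm ev}\cap\ker t,\ tN_{\rm odd}),$$
where $N_{\rm ev}$ carries the operator $t^2$. To recover $N$ from a triple is to factor the map $t^2:M/A\to B$ of graded spaces as
$$M/A\hookrightarrow N_{\rm odd}\twoheadrightarrow B .$$
Such a factorization exists, so the functor is dense.

It is full, because a commutative square of graded spaces with an injection on the left and a surjection on the right has a diagonal. It kills exactly the maps whose image lies in odd degrees, and such an image is a sum of odd simples. The even simples go to the triples $(R_i,R_i,0)=P_{(i,0)}$.

Finally, consider the endofunctor $N\mapsto tN$ of $\mathcal N_6$. It is dense and full, as one sees on uniserial modules. It kills exactly the maps with semisimple image. So $\mathcal N_6$ modulo all its simples is equivalent to $\mathcal N_6$. ∎

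## 6. The Euclidean step

By (2),
$$\operatorname{Hom}(P_g,X)=X_g,\qquad \operatorname{Hom}(X,P_g)=(X/X_{g+\omega})^* .$$
So $P_g$ is projective and injective. Every object is an admissible quotient of a finite sum of the $P_g$, and dually an admissible subobject of one. Thus $\mathcal C$ is a Frobenius category.

Write $\underline{\mathcal C}$ for its stable category and $[X,Y]$ for the stable Hom space. Put $(\nu X)_g=X_{g+\omega}$.

**Lemma 5.** *There is a natural isomorphism $[X,Y]^*\cong[Y,\nu X]$.*

*Proof.* Let $P(X,Y)$ be the space of maps factoring through projectives. It is spanned by the maps $\varphi(\cdot)\,v$ with $v\in Y_g$ and $\varphi(X_{g+\omega})=0$.

Pair $\operatorname{Hom}_k(X,Y)$ with $\operatorname{Hom}_k(Y,X)$ by the trace. Then
$$P(X,Y)^\perp=\{f: f(Y_g)\subseteq X_{g+\omega}\text{ for all }g\}=\operatorname{Hom}(Y,\nu X).$$
Likewise $P(Y,\nu X)^\perp=\operatorname{Hom}(\nu X,\nu Y)=\operatorname{Hom}(X,Y)$. So the trace induces a perfect pairing of $[X,Y]$ with $[Y,\nu X]$. ∎

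Consider the one-dimensional objects
$$E_g=P_{g+y}+P_{g+z}=P_g\cap P_{g-\omega},\qquad F_g=P_g+P_{g+\omega}=P_{g-y}\cap P_{g-z},$$
where sums and intersections are formed inside $k$ at each $h\in G$. The equalities follow from (2): $E_g$ is nonzero exactly at $h>g$, and $F_g$ is zero exactly at $h<g+\omega$.

The exact sequences $0\to P\cap P'\to P\oplus P'\to P+P'\to0$ give
$$E_g[1]\cong F_{g-\omega},\qquad F_g[1]\cong E_{g-y-z},$$
$$[E_g,X]=\frac{X_{g+y}\cap X_{g+z}}{X_g+X_{g-\omega}},\qquad [F_g,X]=\frac{X_g\cap X_{g+\omega}}{X_{g-y}+X_{g-z}}. \tag{5}$$

Let $E\in\mathcal C_0$ be the direct sum of the six objects $E_g,F_g$ with $g$ in level $0$. These formulas show that
$$[E,E]=k\times\dots\times k\ \ (\text{six factors}),\qquad E[1]\cong s^3E\cong\nu E. \tag{6}$$

To keep track of slopes, put $\zeta=e^{\pi i/3}$, so that $\zeta^2=\zeta-1$, and define
$$Z(X)=\sum_d(n_d-n_{d-1})\,\zeta^{2-d}\in\mathbb Z[\zeta].$$
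Then $Z(sX)=\zeta Z(X)$ and $Z(P_{(i,0)})=\zeta^2+1+\zeta^{-2}=0$. So $Z$ is additive on triangles of $\underline{\mathcal C}$.

**Lemma 6.** *Let $X$ be indecomposable and not projective.*

1. *If $\mu X=m+\lambda$ with $m\in\mathbb Z$ and $0\le\lambda<1$, then $Z(X)$ is a positive multiple of $\zeta^m(1-\lambda+\lambda\zeta)$.*
2. *If $0<\mu X<3$ and $Z(X)=a+b\zeta$, then $\dim[E,X]=b$.*

*Proof.* (1) We may assume $m=0$. By Lemma 2, the levels $\le-1$ vanish and the levels $\ge4$ are full. Therefore
$$Z(X)=(n_3-n_0-n_1)+\partial_0\zeta .$$
If $\lambda>0$, then $n_3=3n$, so $Z(X)=-\partial_1+\partial_0\zeta$, as required.

Let $\lambda=0$. Outside $\mathcal U$ we get $Z(X)=3n-n_1=n_2>0$. For a triple in $\mathcal U$ we get $Z(X)=\operatorname{length}(M/A)+\operatorname{length}B$, which vanishes only for projectives.

(2) Let $g$ have level $0$. Lemma 2, applied to $X$ and $s^{-3}X$, gives
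$$X_{g+y}+X_{g+z}=X=X_{g+\omega},\qquad X_{g-y}\cap X_{g-z}=0=X_{g-\omega}.$$
By (5),
$$\dim[E,X]=(n_1+n_2-3n-n_0)+(n_0-n_{-1}-n_{-2}).$$
This is the coefficient of $\zeta$ in $Z(X)=\sum_{d=-2}^{2}n_d\zeta^{3-d}+3n\zeta^{-1}$. ∎

The proof also shows that $Z=1$ on each of the six summands of $E$.

**Lemma 7.** *There is an autoequivalence $\Sigma$ of $\underline{\mathcal C}_{(0,3)}$ that changes $Z=a+b\zeta$ into $(a-b)+b\zeta$.*

*Proof.* Let $\mathcal W\subseteq\underline{\mathcal C}$ consist of the objects $X$ with $[E[1],X]=0=[X,E]$. By (4) and (6), it contains $\underline{\mathcal C}_{(0,3)}$, and $[E[1],E]=0$. Call a triangle
$$A\to X\xrightarrow{p}X'\to A[1]$$
*good* if $A\in\operatorname{add}E$, both $X$ and $X'$ lie in $\mathcal W$, and $[E,p]=0$. By Lemma 5 and (6), the last condition is equivalent to $[p,E[1]]=0$.

Given $X\in\mathcal W$, use (6) to choose $A\to X$ with $[E,A]\to[E,X]$ bijective. The long exact sequences show that the resulting triangle is good. Dually, given $X'\in\mathcal W$, choose $X'\to A[1]$ with $[A[1],E[1]]\to[X',E[1]]$ bijective. This also gives a good triangle.

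Take a second good triangle $B\to Y\xrightarrow{r}Y'\to B[1]$.

- For $f:X\to Y$, the map $rf$ vanishes on $A$, so $rf=f'p$ for some $f'$. This $f'$ is unique because $[A[1],Y']=0$.
- For $f':X'\to Y'$, the composite $X\to Y'\to B[1]$ vanishes, so $f'p=rf$ for some $f$. This $f$ is unique because $[X,B]=0$.

Thus $\Sigma X=X'$ defines an autoequivalence of $\mathcal W$.

In a good triangle, $[E,X]\cong[E,A]$ and $[X',E[1]]\cong[A,E]$. So $\dim[E,X]$ and $\dim[E,X']$ both equal the number of indecomposable summands of $A$. Hence
$$Z(X')=Z(X)-\dim[E,X].$$

If $X$ is indecomposable and $[E,X]\ne0$, then also $[X,s^3E]\neq0$, so $0\le\mu X\le3$ by (4). By Lemma 6, an indecomposable therefore has slope in $(0,3)$ exactly when $[E,X]\ne0$ and $Z(X)\notin\mathbb R$. These conditions are preserved by $\Sigma$ and its inverse. The formula for $Z$ follows from Lemma 6(2). ∎

## 7. Proof of Theorem A

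### Parts (a)–(c)

We prove the following statements in $\mathcal C$, by induction on the denominator of $q$.

- **(i)** $\underline{\mathcal C}_q\simeq\coprod_x\mathcal T(x)$.
- **(ii)** $\operatorname{Hom}(X,Y)=0$ if $\mu X\ge q\ge\mu Y$ and $\mu X\ne\mu Y$.
- **(iii)** If $\mu X<q<\mu Y$, every $f:X\to Y$ factors through any given tube of $\mathcal C_q$.

Using $s$, we may assume $0\le q<1$.

Let $q=0$, and count $\mathcal U$ as a tube. Statement (ii) is (4). By (4), only the projectives of slope $0$ matter in forming $\underline{\mathcal C}_0$, so (i) follows from Lemma 4.

For (iii), use (H3) to factor $\rho f$ through a module $M$ in the corresponding tube. Extend $M$ by zero in levels $\le0$, and make the levels $\ge3$ full. By Lemma 2, this is a factorization in $\mathcal C$.

Now let $q=b/(a+b)$, with $a,b$ positive and coprime. The shear in Lemma 7 preserves the order of rays in the upper half-plane. By Lemma 6(1), $\Sigma$ therefore acts on slopes by an increasing bijection of $\mathbb Q\cap(0,3)$. It sends $q$ to
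$$q'=b/a\quad(a\ge b),\qquad q'=2-a/b\quad(a\le b).$$
The denominator of $q'$ is $\max(a,b)<a+b$.

By (4), no nonzero map in $\mathcal C_{(0,1)}$ factors through a projective. So $\mathcal C_q=\underline{\mathcal C}_q\simeq\underline{\mathcal C}_{q'}$, which gives (i). Likewise, (ii) and (iii) for $q'$ give (ii) and (iii) for $q$ when $X,Y\in\mathcal C_{(0,1)}$.

The remaining cases of (ii) are covered by (4). For (iii), if $\mu X\le0$, first factor $f$ through $\mathcal C_{(0,q)}$ by Lemma 3. If $\mu Y\ge1$, then factor through $\mathcal C_{(q,1)}$ by the shifted dual of Lemma 3. This reduces (iii) to the case already treated, and completes the induction.

Lemmas 1 and 4 now give (b), (c) and the equivalences in (a). By (b) and (c), no map between different slopes is irreducible. By (b), irreducibility within one slope can be tested inside that slope. So the tubes are the Auslander–Reiten components, in $\mathcal C$ and in $\widetilde{\mathcal S}$. The translation is the usual one, since a vertex of these quivers is determined by its immediate successors.

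### Part (d)

If $0\le\mu X<1$, then Lemma 2 shows that $V_d=X^2_{d+4}/X^0_d$ vanishes unless $-4\le d\le3$. So *every indecomposable graded pair lives in eight consecutive degrees*.

For graded pairs we have
$$\operatorname{Hom}(\pi X,\pi Y)=\bigoplus_j\operatorname{Hom}(X,s^jY). \tag{7}$$
Let $X$ and $Y$ be indecomposable. By (b), the ring $\operatorname{End}(\pi X)$ lives in degrees $0,\dots,7$. Its degree-zero part is local, so $\pi X$ is indecomposable.

If $\pi X\cong\pi Y$, then $1_X$ is a sum of composites $X\to s^jY\to X$. One of these is invertible, so $X\cong s^jY$.

Now let $N=(U\subseteq V)$ be indecomposable in $\mathcal S$. Form a graded pair by placing a copy of $N$ in each degree $-8,\dots,8$. Let $T$ map each copy to the next by the given operator, and the last copy to zero. Choose an indecomposable summand $X$ that is nonzero in degree $0$. It vanishes in degrees $\pm8$.

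Consequently, the components $\iota_d:X_d\to V$ and $p_d:V\to X_d$ of its inclusion and projection, extended by zero, satisfy
$$\iota_{d+1}T=T\iota_d,\qquad p_{d+1}T=Tp_d\qquad\text{for all }d\in\mathbb Z .$$
So $\iota=\sum\iota_d:\pi X\to N$ and $p=\sum p_d:N\to\pi X$ are maps of pairs. The degree-zero part of $p\iota$ is the identity, so $p\iota$ is invertible. Hence $N\cong\pi X$.

Finally, (7) identifies the radicals of the two categories. Since $\pi$ is dense, it also identifies their powers, and therefore the spaces of irreducible maps. ∎

## 8. The numerical consequences

Put $v=\dim V$, $u=\dim U$ and $w=v-u$. An indecomposable pair is *$m$-stackable* if some indecomposable pair is an iterated extension of $m$ copies of it.

**Corollary B** ([RS, (0.1.1)–(0.1.7)]).

1. *The infinite radical $\mathcal I$ of $\mathcal S$ is idempotent. For indecomposable $N$, we have $\mathcal I(N,N)^8=0$, and $\operatorname{End}(N)/\mathcal I(N,N)$ is local and uniserial.*
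2. *If $(v,u)$ is not a multiple of $(12,6)$, the number of indecomposables with these dimensions is finite and independent of $k$. In dimension $j(12,6)$, $j\ge1$, there are $j$ disjoint families indexed by $k$. If $k$ is algebraically closed, there are only finitely many further indecomposables of this dimension.*
3. *A pair $(v,u)$ with $0\le u\le v$ belongs to an indecomposable if and only if $|v-2u|\le6$ and $(v,u)\ne(0,0),(7,1),(8,1),(7,6),(8,7)$.*
4. *An indecomposable of dimension $j(12,6)$ is $m$-stackable for all $m$. One with $v\ne2u$ can be $m$-stackable only for $m\le6$.*

**Proof of 1.** The infinite radical of each tube is zero. By Theorem A(b),(c), the infinite radical of $\widetilde{\mathcal S}$ therefore consists of the maps that raise the slope, and it is idempotent. By (7), so is $\mathcal I$, and $\mathcal I(\pi X,\pi X)$ is the part of $\operatorname{End}(\pi X)$ in degrees $1,\dots,7$. The degree-zero part is computed in a tube, so it is a local quotient of $k[t]$. ∎

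### Two computations

Let $X\in\mathcal C$ vanish in levels $\le-1$ and be full in levels $\ge4$. Put $\sigma_i=\sum_{d=0}^3\dim X^i_d$. The definition of $\Phi$ gives
$$(u,\ w,\ 6n-v)=(2n+\sigma_1-\sigma_0,\ \ 2n+\sigma_2-\sigma_1,\ \ 2n+\sigma_0-\sigma_2).$$
Call this triple the *type* of $X$. Rotating the filtrations and applying $D$ permutes its entries arbitrarily.

**The tube $\mathcal U$.** In an indecomposable triple, $M$ is uniserial, with factors $R_i,R_{i+1},\dots$ from the socle upwards. The lengths $a$ of $A$ and $b$ of $M/B$ are $0$ or $1$. For $i=0$ and $M$ of length $1,2,3$, the types are
$$(1-a,\,1-b,\,4+a+b),\quad(5-a+b,\,2,\,5+a-b),\quad(6-a-b,\,6+b,\,6+a). \tag{8}$$
Changing $i$ rotates the type. Increasing the length by three adds $(6,6,6)$.

**The other tubes.** Call an object *narrow* if it vanishes in levels $\le-1$ and is full in levels $\ge3$. Every indecomposable of slope in $[0,1)$ outside $\mathcal U$ is narrow. Write $a_i,b_i,c_i$ for the dimensions of $X^i_0,X^i_1,X^i_2$.

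Let $\Gamma$ be the Hasse quiver of levels $0,1,2$ of $G$. For narrow $X$ and $Y$, an extension structure on $Y\oplus X$ is given by compatible maps $X_g\to Y/Y_g$. This gives an exact sequence
$$0\to\operatorname{Hom}(X,Y)\to\operatorname{Hom}_k(X,Y)\to\operatorname{Hom}_\Gamma\big((X_g),(Y/Y_g)\big)\to\operatorname{Ext}^1(X,Y)\to0 .$$
Using primes for $Y$, put
$$\langle X,Y\rangle=nn'-\sum_i\big[a_i(n'-a_i')+(b_i-a_i)(n'-b_i')+(c_i-b_i-a_{i-1})(n'-c_i')\big].$$
The sum is the Euler form of $\Gamma$. Therefore
$$\langle X,Y\rangle\ge\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}^1(X,Y). \tag{9}$$
Equality holds if $\mu X<1$. Indeed, then $X^i_0\cap X^{i+1}_1=0$ by Lemma 2, so $(X_g)$ is a projective $\Gamma$-module.

Put $\chi(X)=\langle X,X\rangle$. Consider $X$ in one of the tubes at hand, and apply the Auslander–Reiten formula $\operatorname{Ext}^1(X,X)^*\cong[X,\tau X]$. It gives $\chi(X)=0$ if the rank of the tube divides the length of $X$, and $\chi(X)=1$ otherwise.

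Completing squares gives
$$2\chi=\sum_i\Big[(b_i-a_i-\tfrac n3)^2+(c_i-b_i-\tfrac n3)^2+(c_{i+1}-a_i-\tfrac{2n}3)^2\Big]. \tag{10}$$
Let $h_0$ and $h_1$ be the vectors with $n=3$ and $(a_i,b_i,c_i)=(0,1,2)$ and $(1,2,3)$ respectively, for all $i$. By (10), $\chi(X)=0$ exactly when $X$ has dimension vector $p_0h_0+p_1h_1$ with integers $p_0,p_1\ge0$. In that case
$$Z(X)=6(p_0+p_1\zeta),\qquad (v,u)=(p_0+p_1)(12,6). \tag{11}$$

### Proof of 2

Both $s$ and $\Sigma$ preserve the greatest common divisor of the coordinates of $Z$. Take a tube at $x\ne\infty$ whose slope has denominator $e$. By (H2) and (11), an object whose length is $l$ times the rank has $(v,u)=le(\deg x)(12,6)$. For $x\in k$ and $le=j$, this gives one family at each of the slopes $0,\frac1j,\dots,\frac{j-1}j$.

It remains to count in the tubes at $0,1,\infty$. Choosing $L_2$ minimal in Lemma 1 shows that $n\le v$ for an indecomposable with $v>0$. So only finitely many values of $Z$ occur for given $v$. Each value fixes the slope and bounds the length, so the count is finite.

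The dimension vectors in these three tubes are independent of $k$. This is clear for slope $0$, and we follow the induction of Section 7. In a good triangle, the multiplicities in $A$ are the dimensions of the spaces (5) for $X'$. These are determined by the dimension vector of $X'$, as in Lemma 6(2). So the dimension vector of $X$ is determined modulo those of the $P_g$.

This determines a narrow dimension vector. Indeed, suppose that $\sum m_g\underline{\dim}\,P_g$ is a difference of two narrow vectors. Evaluating at a lowest $g$ with $m_g\ne0$ shows that its level is $\ge0$. Taking codimensions at $g+\omega$ for a highest such $g$ shows, by (2), that its level is $<0$. So all $m_g$ vanish. ∎

### Proof of 3

**Necessity.** For $\mathcal U$, the bound $|w-u|\le6$ follows from (8). For $\chi=0$, it follows from (11). So let $\chi=1$. Put $\varepsilon=\zeta^2$, $\theta=1-\varepsilon$, and
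$$\xi_1=\sum(b_i-a_i)\varepsilon^i,\qquad \xi_2=\sum(c_i-b_i)\varepsilon^i,\qquad \xi_3=\sum(c_{i+1}-a_i)\varepsilon^i,$$
$$\alpha=n_1-n_0-n,\qquad\beta=n_2-n_1-n,\qquad S=\sum\sigma_i\varepsilon^i=-\varepsilon\xi_1+\varepsilon^2\xi_2-\theta\xi_3 .$$
Then (10) reads
$$|\xi_1|^2+|\xi_2|^2+|\xi_3|^2+\alpha^2+\alpha\beta+\beta^2=3. \tag{12}$$
Modulo $\theta$ we have $\xi_1\equiv n+\alpha$, $\ \xi_2\equiv n+\beta$, $\ \xi_3\equiv\xi_1+\xi_2$ and $S\equiv\beta-\alpha$.

By Cauchy–Schwarz, $|S|^2\le5\sum|\xi_j|^2$. If $(\alpha,\beta)\ne(0,0)$, this gives $|S|^2\le10$. Otherwise $|S|^2$ is divisible by $3$ and at most $15$. As $15$ is not a norm from $\mathbb Z[\varepsilon]$, we get $|S|^2\le12$ in both cases. Hence
$$|v-2u|=|2\operatorname{Re}(\varepsilon^{-1}S)|\le\sqrt{48}<7 .$$

If $u=1$, then $U$ lies in a cyclic summand of $V$, so an indecomposable has $v\le6$. Together with duality, this excludes the listed pairs.

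**Sufficiency.** We use the following criterion.

*Let $\mathbf d$ satisfy $0\le a_i\le b_i\le c_i\le n$, $\ a_i\le c_{i+1}$, $\ \chi=1$ and $1\le\partial_0\le5$. Then $\mathbf d$ is the dimension vector of a narrow indecomposable.*

Narrow objects of dimension $\mathbf d$ exist: take all subspaces from one complete flag. Choose such an $X$ with $\dim\operatorname{End}X$ minimal, and suppose that $X=X'\oplus X''$ nontrivially.

A nonsplit extension has a smaller endomorphism ring than the split one [R, §2.3]. So $\operatorname{Ext}^1$ vanishes between $X'$ and $X''$ in both directions. By (9) and (10), all terms in
$$1=\chi(X')+\chi(X'')+\langle X',X''\rangle+\langle X'',X'\rangle$$
are nonnegative. We may thus assume $\chi(X'')=0$. Since $\chi$ is semidefinite, both mixed terms then vanish.

Write $p_0h_0+p_1h_1$ for the dimension vector of $X''$. Then
$$0=\langle X,X''\rangle=-p_0\partial_0(X)-p_1\partial_1(X).$$
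So $(\partial_0,\partial_1)(X)$ is a multiple of $(\partial_0,\partial_1)(X'')=(6p_1,-6p_0)$. The factor is at least $1$, because $\partial_0-\partial_1\ge0$ on $X'$. This contradicts $1\le\partial_0(X)\le5$, and proves the criterion.

Adding $h_0$ preserves the hypotheses of the criterion and adds $(6,6,6)$ to the type.

One-dimensional objects give all $(u,w)$ with $u+w\le6$. Their translates by positive multiples of $(6,6)$ occur too: for slope $0$, move up the tube, and for slope in $(0,1)$, use the criterion.

The following vectors also satisfy the criterion, as one checks from (10). The three blocks are $a_ib_ic_i$ for $i=0,1,2$.

| $n$ | vector | type | $n$ | vector | type |
|---|---|---|---|---|---|
| 2 | 012 012 012 | 4, 4, 4 | 3 | 012 112 023 | 7, 7, 4 |
| 2 | 012 012 011 | 4, 3, 5 | 3 | 012 112 123 | 7, 8, 3 |
| 2 | 012 012 001 | 4, 2, 6 | 3 | 123 013 012 | 4, 5, 9 |
| 2 | 012 112 122 | 5, 5, 2 | 4 | 013 123 134 | 10, 10, 4 |
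| 2 | 112 012 001 | 3, 2, 7 | 4 | 023 123 134 | 9, 10, 5 |
| 2 | 122 012 001 | 2, 2, 8 | 4 | 012 123 024 | 11, 8, 5 |
| 3 | 012 012 013 | 6, 7, 5 | 5 | 135 024 124 | 7, 11, 12 |
| 3 | 012 012 023 | 6, 8, 4 | 5 | 135 024 123 | 7, 10, 13 |
| 3 | 012 012 123 | 6, 9, 3 | | | |

Any two entries of a type may serve as $(u,w)$. The table thus gives every pair with $u\le5$, $\ u\le w\le u+6$ and $u+w>6$, except $(1,6)$ and $(1,7)$. It also gives their translates $(7,12)$ and $(7,13)$. Translation and duality finish the proof. ∎

### Proof of 4

The second statement follows from part 3. For the first, let $u=w\equiv0\pmod6$.

*Suppose $X\notin\mathcal U$.* If $\chi=0$, the length of $X$ is a multiple of the rank. The ray through $X$ in its stable tube then supplies the required extensions.

We rule out $\chi=1$. The differences $\sigma_{i+1}-\sigma_i$ are even and congruent to $n$ modulo $3$. Hence $2\theta$ divides $S$, and $S/\theta\equiv n\pmod\theta$. In particular $\alpha\equiv\beta\pmod3$. By (12), there are three cases.

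- If $\alpha^2+\alpha\beta+\beta^2=3$, all $\xi_j$ vanish. Then $S=0$, so $3$ divides $n$, $\alpha$ and $\beta$. This is impossible.
- If $\alpha=\beta=0$ and $3\mid n$, exactly one $\xi_j$ is nonzero, and it has norm $3$. Then $2\nmid S$.
- If $\alpha=\beta=0$ and $3\nmid n$, all $\xi_j$ are units. Then $S/\theta=\eta-\xi_3$, where $\eta$ is zero or a unit. This number is even and nonzero, so it equals $-2\xi_3\equiv-n\not\equiv n\pmod\theta$.

*Suppose $X\in\mathcal U$.* By (8), there are two cases. In the first, $X=(M,0,M)$ with length divisible by three, and we stack inside $\mathcal N_3$.

In the second, $X=Y_l=(M,\operatorname{soc}M,\operatorname{rad}M)$, where $M$ has socle $R_0$ and length $l\equiv1\pmod3$. For $l,l'\equiv1\pmod 3$, inclusions and projections give exact sequences
$$0\to Y_{l'}\to Y_{l'+l-1}\oplus Y_1\to Y_l\to0 .$$
The exact functor $\Phi$ kills $Y_1=P_{(0,0)}$, and so yields the required extensions. ∎
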